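\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Y}{\mathbb Y}
\newcommand{\W}{\mathcal W}
\newcommand{\I}{\mathcal I}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wto}{\rightsquigarrow}
\DeclareMathOperator{\Sgn}{Sgn}

\begin{document}

\title[Averaging without ergodicity]{Averaging without ergodicity for fully coupled slow-fast stochastic partial differential equations with locally monotone coefficients}
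\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the averaging principle for slow-fast SPDEs in the variational framework when all four coefficients depend on both components and the drifts are coupled at the highest order. One joint monotonicity inequality replaces Lipschitz coupling and strong dissipativity, and the frozen equation may have infinitely many invariant measures. The slow component converges in law to the unique solution of a stochastic inclusion, and we characterize when it converges strongly. For lower-order coupling we prove the strong order $1/6$ without any mixing assumption and show that this order is optimal. We also show that averaging can fail if the two equations are only separately strongly monotone. The examples include $p$-Laplace, porous medium and viscoplastic Navier--Stokes systems.
\end{abstract}

\subjclass[2020]{60H15; 47H05; 70K70}
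\keywords{Averaging principle; Local monotonicity; Full coupling; Non-unique invariant measure; Optimal rate}
\maketitle

\section{Introduction}

Let $V_i\subseteq H_i\subseteq V_i^*$, $i=1,2$, be Gelfand triples, with $H_i$ a separable Hilbert space and $V_i$ a separable reflexive Banach space. The embeddings need not be compact. We write $\|\cdot\|$ and $\|\cdot\|_*$ for the norms of $V_i$ and $V_i^*$, $|\cdot|$ for the norm of $H_i$ and for Hilbert--Schmidt norms, and $\la\cdot,\cdot\ra$ for inner products and dualities. Let $W^1,W^2$ be cylindrical Wiener processes on separable Hilbert spaces $U_1,U_2$ with respect to one normal filtration $(\mathscr F_t)$. They may be correlated.

On a fixed interval $[0,T]$ we study the limit $\e\to0$ of
\begin{equation}\label{sys}
\left\{\begin{aligned}
dX^\e_t&=A(X^\e_t,Y^\e_t)\,dt+G_1(X^\e_t,Y^\e_t)\,dW^1_t, & X^\e_0&=x_0\in H_1,\\
dY^\e_t&=\frac1\e B(X^\e_t,Y^\e_t)\,dt+\frac1{\sqrt\e}G_2(X^\e_t,Y^\e_t)\,dW^2_t, & Y^\e_0&=y_0\in H_2,
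\end{aligned}\right.
\end{equation}
with Borel coefficients
$$A:V_1\times V_2\to V_1^*,\qquad B:V_1\times V_2\to V_2^*,\qquad G_i:V_1\times V_2\to L_2(U_i,H_i).$$

Stochastic averaging goes back to Khasminskii \cite{Kh}. For semilinear SPDEs it was developed by Cerrai and Freidlin \cite{CF} and by Cerrai \cite{C}, who allowed the slow noise to depend on the fast variable. Rates of convergence, up to the classical strong order $1/2$, are found in \cite{B,dF,RXY}. Liu, R\"ockner, Sun and Xie \cite{LRSX} brought the principle into the variational framework and so reached quasilinear slow equations. Hong, Li and Liu \cite{HLL} obtained the strong order $1/6$ for monotone equations of McKean--Vlasov type. Monotone SPDEs with prescribed oscillations in time are treated in \cite{ChL}.

The results of \cite{LRSX,HLL} rest on three restrictions. First, the components interact through terms that are Lipschitz in $H_1\times H_2$. This excludes a fast diffusivity, and a fast stress that responds to the velocity gradient. For porous media, where $H_1=H^{-1}$, it excludes even a fast equation that sees the pointwise density. Second, $G_1$ does not depend on the fast variable. Third, the frozen equation is strongly monotone, hence exponentially ergodic.

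Some form of unique ergodicity is usually regarded as the basis of averaging. Without it, the results of Kurtz \cite{Ku} and of Artstein and Vigodner \cite{AV} describe limit points by an unspecified selection of invariant measures, and the limit may depend on the initial fast state \cite{GOPS}.

Our purpose is to remove all three restrictions. They are replaced by a joint monotonicity inequality which the hypotheses of \cite{LRSX} imply. It is a stochastic, incremental form of the dissipation inequality of Willems \cite{W}, and it plays the role that the entropy condition plays in hyperbolic relaxation \cite{CLL}. The results are as follows.
\begin{itemize}
\item The averages of $A$ over \emph{all} invariant measures form a multivalued locally monotone operator, while the averaged covariance is single-valued. The whole family $X^\e$ converges to the unique solution of the resulting inclusion (Theorem \ref{main}).
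\item For lower-order coupling the strong error is $O(\e^{1/6})$, whether or not the frozen equation mixes. The exponent $1/6$ is optimal in this class (Theorem \ref{rate}).
\item Under highest-order coupling, strong monotonicity of each equation in its own unknown does not suffice for averaging (Proposition \ref{fail}).
\end{itemize}

The main difficulty is that nothing makes $Y^\e$ close to a frozen process. The dynamics need not forget its initial state, and $X^\e$ is not known to vary slowly in $V_1$. We therefore use stationary frozen solutions only as test functions in Minty's argument. The fast equation then contributes the differential of $\e$ times a squared distance, which disappears in the limit. This adapts the oscillating test functions of Tartar and Evans (see \cite{Ev}). Our construction of the limiting noise is related to stochastic two-scale convergence \cite{BMW}. For the rate we combine Khasminskii's discretization with short runs of the frozen equation, as in multiscale numerical schemes \cite{ELV}. We freeze at the midpoint of two slow solutions.

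Section \ref{s2} states the results and Section \ref{s3} proves convergence and the error bound. Section \ref{s4} treats examples, and the Appendix contains the two counterexamples. The letters $C,c$ stand for positive constants independent of $\e$.

\section{Main results}\label{s2}

Fix $\alpha,\kappa\in(1,\infty)$ with conjugate exponents $\alpha',\kappa'$, and fix $\beta\ge0$, $\zeta\in(0,1)$ and $\theta,C>0$. Put
$$\Phi(x,y)=1+\|x\|^\alpha+\|y\|^\kappa+|y|^2,\qquad \rho(x)=C(1+\|x\|^\alpha)(1+|x|^\beta).$$
For two points $(x,y),(x',y')$ of $V_1\times V_2$ put
\begin{align*}
D_1&=2\la A(x,y)-A(x',y'),x-x'\ra+|G_1(x,y)-G_1(x',y')|^2,\\
D_2&=2\la B(x,y)-B(x',y'),y-y'\ra+|G_2(x,y)-G_2(x',y')|^2 .
\end{align*}
We impose the following conditions for all $x,x',x''\in V_1$ and $y,y',y''\in V_2$.

\medskip\noindent\textbf{H1} (Hemicontinuity). The maps $s\mapsto\la A(x+sx',y),x''\ra$ and $s\mapsto\la B(x,y+sy'),y''\ra$ are continuous.

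\medskip\noindent\textbf{H2} (Joint local monotonicity). For some function $m:V_1\to(0,\infty)$,
$$D_1+m(x')D_2\le\rho(x')|x-x'|^2 .$$

\noindent\textbf{H3} (Coercivity). $\;2\la A(x,y),x\ra+2\la B(x,y),y\ra\le C(1+|x|^2)-\theta\Phi(x,y)$.

\medskip\noindent\textbf{H4} (Growth). We have $A=A_0+F$, where $F$ is Borel and $H_1$-valued, and
\begin{align*}
\|A_0(x,y)\|_*^{\alpha'}+|F(x,y)|^2&\le C\Phi(x,y)(1+|x|^\beta),\\
\|B(x,y)\|_*^{\kappa'}&\le C(1+\|x\|^\alpha+\|y\|^\kappa)(1+|x|^\beta),\\
|G_1(x,y)|^2+|G_2(x,y)|^2&\le C\big(|x|^2+\Phi(x,y)^\zeta\big).
\end{align*}

\begin{remark}\label{rem}
(a) No bound or regularity is required of $m$. For $x=x'$, condition H2 gives $D_2\le0$, but no strict contraction.

(b) In \cite{LRSX} one has $A=A_0(x)+F(x,y)$ with $F$ Lipschitz, and $G_1=G_1(x)$. Conditions B2--B4 of that paper and Young's inequality give
\begin{equation}\label{old}
D_2\le C|x-x'|^2-c|y-y'|^2,\qquad 2\la B(x,y),y\ra\le C(1+|x|^2)-c(\|y\|^\kappa+|y|^2).
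\end{equation}
For the second bound, take a convex combination of B3 and of B2 with $y'=0$. The negative terms absorb the contributions of $F$. So the hypotheses of \cite{LRSX} imply H1--H4 with $m=1$ (after enlarging $\beta$), and also condition L below.
\end{remark}

\begin{definition}
A solution of \eqref{sys} is a continuous adapted $H_1\times H_2$-valued process which lies in $V_1\times V_2$ for a.e.\ $(t,\omega)$, has $\int_0^T\Phi(X^\e_t,Y^\e_t)dt<\infty$ a.s., and satisfies the integrated equations in $V_1^*\times V_2^*$.
\end{definition}

Our theorems apply to any family of solutions, so well-posedness of \eqref{sys} is a separate matter. In all examples below the system is locally monotone on the product triple and its noise has linear growth. It is then well posed by \cite[Theorem 5.1.3]{LR}; for $\alpha\ne\kappa$ see \cite[Appendix]{LRSX} and \cite{N}.

For $x\in V_1$ the frozen equation is
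\begin{equation}\label{frozen}
dY_t=B(x,Y_t)\,dt+G_2(x,Y_t)\,dw_t,
\end{equation}
with $w$ a cylindrical Wiener process on $U_2$. By H3, H4 and Young's inequality,
\begin{equation}\label{coer}
2\la B(x,y),y\ra+|G_2(x,y)|^2\le K(x)-\tfrac\theta2\Phi(x,y),
\end{equation}
where $K$ is bounded on bounded subsets of $V_1$. Thus \eqref{frozen} is a hemicontinuous, monotone, coercive equation with the standard growth. It is well posed for square integrable initial data and defines a Markov semigroup on $H_2$ \cite[Theorem 4.2.4 and Section 4.3]{LR}. Let $\I(x)$ be its set of invariant probability measures, and define
$$\bar A(x)=\Big\{\int A(x,y)\,\mu(dy):\ \mu\in\I(x)\Big\}.$$

\begin{proposition}\label{coef}
Assume H1--H4. For every $x\in V_1$ the set $\I(x)$ is nonempty. Each $\mu\in\I(x)$ is carried by $V_2$ and integrates $\Phi(x,\cdot)$, and the law of $G_1(x,\cdot)$ under $\mu$ does not depend on $\mu$. There is a Borel map $\bar G=(\bar G_j)_{j\ge0}:V_1\to L_2(\ell^2(U_1),H_1)$ such that
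$$\bar G_0(x)=\int G_1(x,y)\,\mu(dy),\qquad \bar G(x)\bar G(x)^*=\int G_1(x,y)G_1(x,y)^*\mu(dy),$$
and such that, for all $a\in\bar A(x)$ and $a'\in\bar A(x')$,
\begin{equation}\label{mon}
2\la a-a',x-x'\ra+|\bar G(x)-\bar G(x')|^2\le\rho(x')|x-x'|^2 .
\end{equation}
\end{proposition}

We always use the map $\bar G$ constructed in Section \ref{s33}. Note that $\sum_{j\ge1}|\bar G_j(x)|^2$ is the variance of $G_1(x,\cdot)$ under $\mu$. Let $\W=(\W^j)_{j\ge0}$ be independent cylindrical Wiener processes on $U_1$. The averaged equation is
\begin{equation}\label{av}
d\bar X_t\in\bar A(\bar X_t)\,dt+\bar G(\bar X_t)\,d\W_t,\qquad \bar X_0=x_0 .
\end{equation}
A solution is a continuous adapted $H_1$-valued process with paths in $L^\alpha(0,T;V_1)$ such that
$$\bar X_t=x_0+\int_0^ta_s\,ds+\int_0^t\bar G(\bar X_s)\,d\W_s,\qquad a_t\in\bar A(\bar X_t)\ \text{ for a.e. }(t,\omega).$$
Here $a$ is a sum of two progressive processes with paths in $L^{\alpha'}(0,T;V_1^*)$ and $L^2(0,T;H_1)$, and $\bar G(\bar X)$ has square integrable paths.

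\begin{theorem}\label{main}
Assume H1--H4, and for each $\e\in(0,1)$ let $(X^\e,Y^\e)$ be a solution of \eqref{sys}.
\begin{enumerate}
\item[(i)] The inclusion \eqref{av} has a pathwise unique solution $\bar X$, and it is adapted to the filtration of $\W$.
\item[(ii)] As $\e\to0$, $(X^\e,W^1)$ converges in law to $(\bar X,\W^0)$, with $X^\e$ viewed in $C([0,T];H_1)$. The laws of $X^\e$ converge in the Wasserstein distance of every finite order on this space.
\item[(iii)] $X^\e$ converges in probability in $C([0,T];H_1)$ if and only if
\begin{equation}\label{var}
\sum_{j\ge1}|\bar G_j(\bar X_t)|^2=0\quad\text{for a.e. }(t,\omega).
\end{equation}
This holds in particular if $G_1$ does not depend on $y$. Under \eqref{var}, $\bar X$ is a function of $\W^0$ alone, and with $\W^0=W^1$,
$$\lim_{\e\to0}\E\sup_{t\le T}|X^\e_t-\bar X_t|^{2p}=0\qquad\text{for all }p\ge1.$$
\end{enumerate}
\end{theorem}

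For the rate we require the coupling to be of lower order, but add no dissipativity.

\medskip\noindent\textbf{L} (Lower-order coupling). The maps $A_0,G_1$ depend on $x$ only, and for a Borel function $0\le\rho_0\le\rho$,
$$2\la A_0(x)-A_0(x'),x-x'\ra+|G_1(x)-G_1(x')|^2\le\rho_0(x')|x-x'|^2 .$$
The maps $F,B,G_2$ are defined on $H_1\times V_2$. The coefficients $(F,0,B,G_2)$ satisfy H1--H4 with $H_1$ in place of $V_1$, $\alpha=2$, $\beta=0$, $m=1$ and a constant in place of $\rho$.

\begin{theorem}\label{rate}
In the setting of Theorem \ref{main}, assume L.
\begin{enumerate}
\item[(i)] The variables $\e^{-1/6}\sup_{t\le T}|X^\e_t-\bar X_t|$ are bounded in probability. If $\rho_0$ is constant, then
$$\sup_{t\le T}\E|X^\e_t-\bar X_t|^2+\Big(\E\sup_{t\le T}|X^\e_t-\bar X_t|\Big)^2\le C\e^{1/3}.$$
\item[(ii)] For every positive function $r(\e)=o(\e^{1/6})$ there are such a system, with $A_0$ linear, $\rho_0=0$ and $G_1$ constant, and a time $t_0\le T$ for which
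$$\limsup_{\e\to0}\ r(\e)^{-1}\,\E|X^\e_{t_0}-\bar X_{t_0}|=\infty .$$
\end{enumerate}
\end{theorem}

The last result shows that H2 cannot be replaced by conditions on the two equations separately.

\begin{proposition}\label{fail}
There is a system with $G_1=G_2=0$ and $\alpha=\kappa=2$ which satisfies H1, H3 and H4 and has the following properties. The map $(A,B):V_1\times V_2\to V_1^*\times V_2^*$ is Lipschitz. The maps $A(\cdot,y)$ and $B(x,\cdot)$ are uniformly strongly monotone. Both \eqref{sys} and \eqref{av} are well posed. Yet, for some smooth initial data and every $t\in(0,T]$, $X^\e_t$ does not converge to $\bar X_t$, even weakly.
\end{proposition}

\begin{remark}
By Remark \ref{rem}, Theorem \ref{main}(iii) contains the main theorem of \cite{LRSX}. The limit never depends on $y_0$, even when the frozen equation remembers its initial state forever. On the other hand, H2 excludes fast dynamics with unstable directions, and we claim no rate without L. Theorem \ref{rate}(ii) concerns the whole class L, and says nothing about its strongly dissipative subclass.
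\end{remark}

\section{Proof of the main results}\label{s3}

After the a priori estimates, we construct stationary solutions of \eqref{frozen} and use them to study the averaged coefficients. The last two subsections prove Theorem \ref{main} and Theorem \ref{rate}(i). Conditions H1--H4 are in force. We abbreviate $A^\e_t=A(X^\e_t,Y^\e_t)$, and likewise for $A_0,F,G_i,\Phi$. We use It\^o's formula for the squared $H$-norm of a process in $L^q(0,T;V)\cap L^2(0,T;H)$ with drift in $L^{q'}(0,T;V^*)+L^2(0,T;H)$. It includes the existence of an $H$-continuous version; see \cite[Theorem 4.2.5]{LR} and \cite{GS}.

\subsection{A priori estimates}
Put $\mathcal E^\e_t=1+|X^\e_t|^2+\e|Y^\e_t|^2$.

\begin{lemma}\label{apr}
For every $p\ge1$,
$$\sup_{\e\in(0,1)}\E\Big(\sup_{t\le T}\mathcal E^\e_t+\int_0^T\Phi^\e_t\,dt\Big)^p<\infty .$$
In particular $A_0^\e$, $F^\e$ and $G_i^\e$ are bounded in $L^{\alpha'}$, $L^2$ and $L^2$ of $[0,T]\times\Omega$, respectively.
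\end{lemma}

\begin{proof}
By H4, $|G^\e_1|^2+|G^\e_2|^2\le\iota\Phi^\e+C_\iota\mathcal E^\e$ for every $\iota>0$. It\^o's formula and H3 give, for $s\le t$,
\begin{equation}\label{en}
\mathcal E^\e_t+\frac\theta2\int_s^t\Phi^\e_r\,dr\le\mathcal E^\e_s+C\int_s^t\mathcal E^\e_r\,dr+M^\e_t-M^\e_s .
\end{equation}
Here $M^\e$ is a continuous local martingale with $d[M^\e]\le8\mathcal E^\e(|G^\e_1|^2+|G^\e_2|^2)dt$. Hence, for every $\iota>0$,
$$[M^\e]_t^{1/2}\le\iota\Big(\sup_{r\le t}\mathcal E^\e_r+\int_0^t\Phi^\e_r\,dr\Big)+C_\iota\int_0^t\mathcal E^\e_r\,dr .$$
Localization, the Burkholder--Davis--Gundy inequality and Gronwall's lemma give the bound. The last assertion follows from H4.
\end{proof}

The next estimate sharpens \cite[Lemma 3.2]{LRSX}. Write $t(\delta)=\delta\lfloor t/\delta\rfloor$.

\begin{lemma}\label{inc}
For $\e,\delta\in(0,1)$ we have $\E\int_0^T|X^\e_t-X^\e_{t(\delta)}|^2dt\le C\delta$.
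\end{lemma}

\begin{proof}
Let $h=\E(\|A_0^\e\|_*^{\alpha'}+|F^\e|^2+|G_1^\e|^2+\|X^\e\|^\alpha+|X^\e|^2)$ on $[0,T]$, and $h=0$ elsewhere. Then $\int h\le C$. If $h(s)<\infty$, It\^o's formula and Young's inequality give
$$\E|X^\e_t-X^\e_s|^2\le C\int_s^t\big(h(r)+h(s)\big)dr,\qquad s\le t\le T.$$
Suppose $t(\delta)=k\delta$ with $k\ge1$. Compare both $X^\e_t$ and $X^\e_{k\delta}$ with $X^\e_s$, and average over $s\in[(k-1)\delta,k\delta]$. This gives $\E|X^\e_t-X^\e_{k\delta}|^2\le C\int_{(k-1)\delta}^{(k+1)\delta}h$. Integrate in $t$ and sum over $k$. The interval $[0,\delta]$ is covered by Lemma \ref{apr}.
\end{proof}

\subsection{Construction of the auxiliary processes}
Let $(\Omega_0,\PP_0)$ be the canonical space of a two-sided cylindrical Wiener process $w$ on $U_2$. Its shifts $\Theta_tw=w_{t+\cdot}-w_t$ form an ergodic flow. Let $\mathscr G$ be generated by $(w_t)_{t\le0}$. In this subsection all $L^q$ spaces are over $(\Omega_0,\mathscr G,\PP_0)$. Put
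$$\Y=L^\kappa(V_2)\cap L^2(H_2),\qquad \Y^*=L^{\kappa'}(V_2^*)+L^2(H_2).$$
Call $(y,b,g)\in\Y\times\Y^*\times L^2(L_2(U_2,H_2))$ a \emph{stationary triple} if, for every $t\ge0$,
$$y\circ\Theta_t=y+\int_0^tb\circ\Theta_s\,ds+\int_0^tg\circ\Theta_s\,dw_s\quad\text{a.s.}$$
These triples form a closed linear subspace. Since $\E_0|y\circ\Theta_t|^2$ is constant, It\^o's formula gives
\begin{equation}\label{zero}
\E_0\big(2\la b,y\ra+|g|^2\big)=0 .
\end{equation}
Let $S(x)$ be the set of $y\in\Y$ for which $(y,B(x,y),G_2(x,y))$ is a stationary triple. Such a $y$ is independent of $(w_t)_{t\ge0}$, and $y\circ\Theta_t$ solves \eqref{frozen}. So the law of $y$ lies in $\I(x)$, and
$$A_S(x):=\{\E_0A(x,y):y\in S(x)\}\subseteq\bar A(x).$$

\begin{lemma}\label{cell}
\begin{enumerate}
\item[(a)] $A_S(x)$ is nonempty, convex and closed.
\item[(b)] $\Gamma(x):=G_1(x,y)\in L^2(L_2(U_1,H_1))$ is the same for all $y\in S(x)$.
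\item[(c)] $A_S$ and $\Gamma$ are bounded on bounded sets. If $x_n\to x$ in $V_1$ and $a_n\in A_S(x_n)$, then $\Gamma(x_n)\to\Gamma(x)$ weakly, and a subsequence of $(a_n)$ converges weakly to an element of $A_S(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider tuples $(a,g_1,y,b,g_2)$ with $a\in V_1^*$, $g_1\in L^2(L_2(U_1,H_1))$ and $(y,b,g_2)$ a stationary triple. Call a tuple \emph{admissible at $x$} if, for all $x'\in V_1$ and $y'\in\Y$,
\begin{equation}\label{adm}
\begin{aligned}
&2\la a-\E_0A(x',y'),x-x'\ra+\E_0|g_1-G_1(x',y')|^2\\
&\qquad+m(x')\,\E_0\big(2\la b-B(x',y'),y-y'\ra+|g_2-G_2(x',y')|^2\big)\le\rho(x')|x-x'|^2 .
\end{aligned}
\end{equation}
By \eqref{zero}, the expectation multiplying $m(x')$ is a continuous \emph{affine} function of the stationary triple. Hence the tuples admissible at $x$ form a convex set. Admissibility is also preserved when $x$ converges strongly and the tuple converges weakly.

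We claim that the tuples admissible at $x$ are exactly
\begin{equation}\label{tup}
\big(\E_0A(x,y),\,G_1(x,y),\,y,\,B(x,y),\,G_2(x,y)\big),\qquad y\in S(x).
\end{equation}
These are admissible by H2. For the converse we make three choices in \eqref{adm}.
\begin{itemize}
\item The choice $(x',y')=(x,y)$ gives $g_i=G_i(x,y)$.
\item The choice $(x,y-sv)$, with $v\in\Y$ and $s>0$, gives $\E_0\la b-B(x,y-sv),v\ra\le0$. Letting $s\downarrow0$, by H1, H4 and dominated convergence, we get $b=B(x,y)$.
\item The choice $(x-su,y)$, with $u\in V_1$, gives $2\la a-\E_0A(x-su,y),u\ra\le s\rho(x-su)|u|^2$. In the same way $a=\E_0A(x,y)$.
\end{itemize}

By \eqref{zero} and \eqref{coer}, $\E_0\Phi(x,y)\le2K(x)/\theta$ for $y\in S(x)$. So, by H4, the tuples \eqref{tup} stay bounded in a reflexive space when $x$ stays bounded. For $y,y'\in S(x)$, \eqref{zero} applied to the difference of their triples gives $\E_0D_2=0$, and H2 yields (b). Now (c), convexity and closedness follow from the claim.

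It remains to find one admissible tuple. For $\lambda\in(0,1)$, let $Y^s_t$, $t\ge s$, solve
$$dY=(B(x,Y)-\lambda Y)\,dt+G_2(x,Y)\,dw,\qquad Y_s=0 .$$
This equation is well posed, as one sees by passing to $e^{\lambda t}Y_t$. By \eqref{coer}, $\E_0|Y^s_t|^2\le C_x$. By monotonicity, $\E_0|Y^s_t-Y^{s'}_t|^2\le C_xe^{-2\lambda(t-s)}$ for $s'<s$. Thus $Y^s_0$ has an $L^2$ limit $y_\lambda$ as $s\to-\infty$.

Since $Y^s_t=Y^{s-t}_0\circ\Theta_t$, the solution started from $y_\lambda$ is $y_\lambda\circ\Theta_t$. Hence $y_\lambda\in\Y$, and $(y_\lambda,B(x,y_\lambda)-\lambda y_\lambda,G_2(x,y_\lambda))$ is a stationary triple. Again $\E_0\Phi(x,y_\lambda)\le2K(x)/\theta$. Complete the triple by $a=\E_0A(x,y_\lambda)$ and $g_1=G_1(x,y_\lambda)$. By H2, \eqref{adm} holds up to the error
$$-2\lambda m(x')\E_0\la y_\lambda,y_\lambda-y'\ra\le\tfrac\lambda2m(x')\E_0|y'|^2 .$$
Any weak limit point as $\lambda\to0$ is therefore admissible.
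\end{proof}

\subsection{The invariant measures of the frozen equation}\label{s33}
Fix an orthonormal basis $(\psi_j)_{j\ge0}$ of $L^2(\Omega_0,\mathscr G,\PP_0)$ consisting of bounded functions, with $\psi_0=1$. Define
$$\bar G_j(x)=\E_0[\psi_j\Gamma(x)].$$
By Parseval's identity, $\bar G\bar G^*=\E_0[\Gamma\Gamma^*]$ and $|\bar G(x)-\bar G(x')|^2=\E_0|\Gamma(x)-\Gamma(x')|^2$. By Lemma \ref{cell}(c), $\bar G$ is continuous into the weak topology, hence Borel.

\begin{proof}[Proof of Proposition \ref{coef}]
Lemma \ref{cell} shows that $\I(x)\ne\emptyset$. Let $\mu\in\I(x)$, and set $\Phi(x,\cdot)=\infty$ outside $V_2$. Apply It\^o's formula on $[0,1]$ to $f_R(|Y_t|^2)$, where $f_R(r)=Rr/(R+r)$ is bounded and concave. Integrating the initial point against $\mu$ and using \eqref{coer}, we get
$$\frac\theta2\int f_R'(|y|^2)\Phi(x,y)\,\mu(dy)\le K(x).$$
Letting $R\to\infty$ shows that $\Phi(x,\cdot)$ is $\mu$-integrable.

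Let $Y$ solve \eqref{frozen} with an initial value of law $\mu$ independent of $w$, and let $y\in S(x)$. It\^o's formula for $|Y_t-y\circ\Theta_t|^2$ and H2 with $x'=x$ give
\begin{equation}\label{sync}
\int_0^\infty\E|G_1(x,Y_t)-\Gamma(x)\circ\Theta_t|^2dt\le m(x)\,\E|Y_0-y|^2<\infty .
\end{equation}
The laws of $G_1(x,Y_t)$ and $\Gamma(x)\circ\Theta_t$ do not depend on $t$, so they coincide. This also proves the formulas for $\bar G_0$ and $\bar G\bar G^*$.

Let $Y'$ be constructed likewise from $\mu'\in\I(x')$, with the same $w$. Take expectations in H2 at $(x,Y_t),(x',Y'_t)$ and average over $t\in[0,n]$. The average of $\E D_2$ is $O(1/n)$ by It\^o's formula. By \eqref{sync}, the average of $\E|G_1(x,Y_t)-G_1(x',Y'_t)|^2$ tends to $\E_0|\Gamma(x)-\Gamma(x')|^2$. This gives \eqref{mon}.
\end{proof}

\subsection{The averaged equation}\label{s34}
If $X,X'$ solve \eqref{av} on the same stochastic basis, then by \eqref{mon} the process $e^{-\int_0^t\rho(X'_s)ds}|X_t-X'_t|^2$ is a nonnegative local supermartingale starting at $0$. So \emph{pathwise uniqueness holds}.

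Existence will follow from a maximality property. Fix a countable dense set $\mathcal D\subset V_1$. For each $u\in\mathcal D$ fix $y^u\in S(u)$, and put $a^u=\E_0A(u,y^u)$ and
$$N^u(x,a,g)=2\la a-a^u,x-u\ra+|g-\bar G(u)|^2-\rho(u)|x-u|^2 .$$

\begin{lemma}\label{max}
Let $(x,a,g)\in V_1\times V_1^*\times L_2(\ell^2(U_1),H_1)$.
\begin{enumerate}
\item[(a)] For every $d\ge0$, $\inf_{u\in\mathcal D}\big(\rho(u)d-N^u(x,a,g)\big)\le\rho(x)d$.
\item[(b)] If $N^u(x,a,g)\le0$ for all $u\in\mathcal D$, then $g=\bar G(x)$ and $a\in\bar A(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), let $u\to x$ and use that $a^u$ stays bounded.

For (b), let $u\to x'\in V_1$. By Lemma \ref{cell}(c) there is $a'\in A_S(x')$ with
$$2\la a-a',x-x'\ra+|g-\bar G(x')|^2\le\rho(x')|x-x'|^2 .$$
Taking $x'=x$ gives $g=\bar G(x)$. Next take $x'=x-sv$, divide by $s$, let $s\downarrow0$ and use Lemma \ref{cell}(c) again. For every $v\in V_1$ we obtain $a''\in A_S(x)$ with $\la a,v\ra\le\la a'',v\ra$. Since $A_S(x)$ is closed and convex and $V_1$ is reflexive, the Hahn--Banach theorem gives $a\in A_S(x)\subseteq\bar A(x)$.
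\end{proof}

\subsection{Proof of Theorem \ref{main}}
Fix a sequence $\e\to0$. We pass to subsequences without relabelling.

\medskip\noindent\textbf{Step 1. The limiting noise.}
Extend $W^2$ to negative times by an independent Wiener process, which we include in $\mathscr F_0$. For a $\mathscr G$-measurable function $\chi$ on $\Omega_0$, define the stationary progressive process
$$\chi^\e_t=\chi\big(\Theta_{t/\e}(\e^{-1/2}W^2_{\e\,\cdot})\big).$$
If $\chi\in L^r$ with $1\le r<\infty$, the mean ergodic theorem gives
\begin{equation}\label{erg}
\int_s^t\chi^\e_\tau\,d\tau\to(t-s)\,\E_0\chi\quad\text{in }L^r .
\end{equation}
Put $\W^{\e,j}_t=\int_0^t\psi^\e_{j,s}\,dW^1_s$, so that $\W^{\e,0}=W^1$. Through its coordinates, regard $\W^\e=(\W^{\e,j})_j$ as an element of a countable product of copies of $C[0,T]$. By \eqref{erg}, its brackets converge to those of $\W$. The martingale central limit theorem \cite[Theorem 7.1.4]{EK} shows that $\W^\e\to\W$ in law.

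By the Skorokhod representation and transfer theorems \cite{Ka}, one probability space carries $\W$ and a copy of $(X^\e,Y^\e,W^1,W^2,\W^\e)$ for each $\e$, with $\W^\e\to\W$ a.s. We work on this space in Steps 2--5. Each copy has its own filtration $(\mathscr F^\e_t)$. Let $(\mathscr B_t)$ be the augmented filtration of $\W$, and let $\mathscr B=\mathscr B_T$.

\medskip\noindent\textbf{Step 2. Weak limits.}
For variables or processes bounded in a reflexive $L^r$ space, write $\xi^\e\wto\xi$ if $\E[\xi^\e|\mathscr B]\to\xi$ weakly. By Lemma \ref{apr} we may assume that, on $[0,T]\times\Omega$,
\begin{gather*}
X^\e\wto X\ \text{ in }L^\alpha(V_1)\cap L^2(H_1),\qquad A^\e\wto a\ \text{ in }L^{\alpha'}(V_1^*)+L^2(H_1),\\
\psi_j^\e G_1^\e\wto g_j\ \ (j\ge0)\quad\text{and}\quad|X^\e|^2\wto q\quad\text{in }L^2,
\end{gather*}
where $A_0^\e$ and $F^\e$ converge separately. By convexity, $q\ge|X|^2$. By \eqref{erg}, $\psi_j^\e\psi_l^\e\to\delta_{jl}$ weakly$^*$ in $L^\infty([0,T]\times\Omega)$. Hence
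$$\sum_{j\le J}\|g_j\|_{L^2}^2=\lim_\e\E\int_0^T\Big\la G_1^\e,\sum_{j\le J}\psi^\e_jg_j\Big\ra dt\le C\Big(\sum_{j\le J}\|g_j\|^2_{L^2}\Big)^{1/2},$$
so $g=(g_j)$ is square integrable with values in $L_2(\ell^2(U_1),H_1)$.

Let $h=(h_j)$ be a deterministic $\ell^2(U_1)$-valued step function with finitely many nonzero coordinates. Let $\mathcal Z^\e$ and $\mathcal Z$ be the stochastic exponentials of $\int\la h,d\W^\e\ra$ and $\int\la h,d\W\ra$. The brackets are bounded and converge, so $\mathcal Z^\e_t\to\mathcal Z_t$ in every $L^r$, $r<\infty$. The variables $\mathcal Z_T$ span a dense subspace of $L^r(\mathscr B)$.

Suppose that $\xi^\e$ is real and $\mathscr F^\e_t$-measurable, and that $\xi^\e\wto\xi$. The identity $\E[\mathcal Z^\e_T\xi^\e]=\E[\mathcal Z^\e_t\xi^\e]$ passes to the limit and gives $\E[\mathcal Z_T(\xi-\E[\xi|\mathscr B_t])]=0$. So $\xi$ is $\mathscr B_t$-measurable. Applying this to time integrals over $[0,t]$ and differentiating from the left, we see that $X,a,g,q$ have $(\mathscr B_t)$-progressive versions.

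For $v\in H_1$,
\begin{align*}
\E\Big[\mathcal Z^\e_T\Big\la v,\int_0^tG^\e_1\,dW^1\Big\ra\Big]&=\sum_j\E\int_0^t\mathcal Z^\e_s\la v,\psi_j^\e G_1^\e h_j\ra ds\\
&\to\sum_j\E\int_0^t\mathcal Z_s\la v,g_jh_j\ra ds=\E\Big[\mathcal Z_T\Big\la v,\int_0^tg\,d\W\Big\ra\Big].
\end{align*}
Passing to the limit in the slow equation, we find that $X$ has a version satisfying
\begin{equation}\label{lim}
X_t=x_0+\int_0^ta_s\,ds+\int_0^tg_s\,d\W_s .
\end{equation}
This version is continuous in $H_1$, and $\E\sup_t|X_t|^2<\infty$.

\medskip\noindent\textbf{Step 3. Oscillating test functions.}
Fix $u\in\mathcal D$. By scaling, $\hat Y^\e=(y^u)^\e$ solves the fast equation with the slow variable frozen at $u$. Put $\hat A^\e=A(u,\hat Y^\e)$ and $\hat G^\e=G_1(u,\hat Y^\e)$. At the points $(X^\e,Y^\e)$ and $(u,\hat Y^\e)$, condition H2 reads
\begin{gather*}
2\la A^\e,X^\e\ra+|G_1^\e|^2\le L^\e-m(u)D_2,\\
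L^\e:=2\la A^\e,u\ra+2\la\hat A^\e,X^\e-u\ra+2\la G_1^\e,\hat G^\e\ra-|\hat G^\e|^2+\rho(u)|X^\e-u|^2 .
\end{gather*}
The left side is the drift of $|X^\e|^2$, and $D_2$ is the drift of $\e|Y^\e-\hat Y^\e|^2$.

Let $f$ be a bounded, continuous, nonnegative function of $\W|_{[0,s]}$, and let $f^\e$ be the same function of $\W^\e|_{[0,s]}$. Then $f^\e\to f$ boundedly a.s., and for $s\le s'<t'\le T$,
\begin{equation}\label{pre}
\E\big[f^\e(|X^\e_{t'}|^2-|X^\e_{s'}|^2)\big]\le\E\Big[f^\e\int_{s'}^{t'}L^\e dr\Big]+\e\,m(u)\|f\|_\infty\E|Y^\e_{s'}-\hat Y^\e_{s'}|^2 .
\end{equation}
We claim that the first term on the right converges to $\E[f\int_{s'}^{t'}L^udr]$, where
$$L^u=2\la a,u\ra+2\la a^u,X-u\ra+2\la g,\bar G(u)\ra-|\bar G(u)|^2+\rho(u)\big(q-2\la X,u\ra+|u|^2\big).$$
The first and last terms converge by Step 2, and the fourth by \eqref{erg}. For the third, approximate $\Gamma(u)=\sum_j\psi_j\bar G_j(u)$ by partial sums and use the definition of $g_j$. By stationarity, the error is small uniformly in $\e$.

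For the second term, approximate $A(u,y^u)-a^u$ in $L^{\alpha'}(\PP_0;V_1^*)+L^2(\PP_0;H_1)$ by a centered, simple, $H_1$-valued function $\chi$. This is possible because $H_1$ is dense in $V_1^*$. The error is uniform in $\e$ by stationarity and Lemma \ref{apr}. In $\int_{s'}^{t'}\la\chi^\e_r,X^\e_r-u\ra dr$, replace $X^\e_r$ by $X^\e_{r(\delta)}$. By Lemma \ref{inc} this costs $O(\sqrt\delta)$ in $L^1$. For fixed $\delta$, the remaining finite sum tends to $0$ in $L^1$ by \eqref{erg}. The claim follows.

Set $q_0=|x_0|^2$. Let $\mathbb T$ consist of $0$ and those Lebesgue points of $q:(0,T)\to L^2(\Omega)$ at which $q_t\ge|X_t|^2$. This set has full measure. For $s<t$ in $\mathbb T$, average \eqref{pre} over $s'\in[s,s+\delta]$ and $t'\in[t,t+\delta]$; if $s=0$, keep $s'=0$. By Lemma \ref{apr}, the last term vanishes as $\e\to0$. Letting $\e\to0$ and then $\delta\to0$, we obtain
\begin{equation}\label{post}
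\E[f(q_t-q_s)]\le\E\Big[f\int_s^tL^u_r\,dr\Big].
\end{equation}

\medskip\noindent\textbf{Step 4. The energy defect vanishes.}
Put $\Delta_t=q_t-|X_t|^2\ge0$. Expanding the squares gives
$$L^u-2\la a,X\ra-|g|^2=\rho(u)\Delta-N^u(X,a,g)=:R^u .$$
By \eqref{post} and It\^o's formula for \eqref{lim}, the process $\Delta_t-\int_0^tR^u_rdr$, $t\in\mathbb T$, is a supermartingale for every $u\in\mathcal D$.

Replace $\Delta$ by its right limits along a countable dense subset of $\mathbb T$. This gives a nonnegative c\`adl\`ag process on $[0,T)$, starting at $0$, with the same supermartingale properties. It agrees a.s.\ with the original at all but countably many $t\in\mathbb T$, since the mean of a supermartingale is monotone.

By the Doob--Meyer theorem, $\Delta=M+P$ with $M$ a local martingale, $P$ predictable of finite variation, and $M_0=P_0=0$. By uniqueness of this decomposition, $dP\le R^udt$ for every $u$. Since $\mathcal D$ is countable, Lemma \ref{max}(a) gives
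$$dP_t\le\inf_{u\in\mathcal D}R^u_t\,dt\le\rho(X_t)\Delta_t\,dt .$$
Moreover $\int_0^T\rho(X_t)dt<\infty$ a.s. So $e^{-\int_0^t\rho(X_r)dr}\Delta_t$ is a nonnegative local supermartingale starting at $0$, and $\Delta=0$.

It follows that $P=0$, so $N^u(X,a,g)=-R^u\le0$ a.e.\ for all $u\in\mathcal D$. By Lemma \ref{max}(b), $X$ solves \eqref{av}. As $X$ and $a$ are progressive functionals of $\W$, this gives a solution on every stochastic basis. With Section \ref{s34}, (i) is proved.

Since $X$ is $\mathscr B$-measurable and $q=|X|^2$, we also get
\begin{equation}\label{L2}
\E\int_0^T|X^\e_t-X_t|^2dt\to\E\int_0^T(q_t-|X_t|^2)\,dt=0 .
\end{equation}

\medskip\noindent\textbf{Step 5. Uniform convergence.}
By \eqref{L2} and Lemma \ref{apr}, we may assume that
\begin{equation}\label{good}
\E|X^\e_s-X_s|^2+\e\,\E|Y^\e_s|^2\to0\quad\text{for $s=0$ and for a.e. }s .
\end{equation}
By H4 and H\"older's inequality, $\int_s^t(|G^\e_1|^2+|G^\e_2|^2)dr\le\Xi^\e(t-s)^{1-\zeta}$, where $\Xi^\e$ has bounded moments. Hence the martingales $M^\e$ in \eqref{en} are tight in $C[0,T]$. By the slow equation, so are the processes $\la X^\e,v\ra$ for $v\in V_1$.

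With \eqref{good}, this gives $\sup_t|\la X^\e_t-X_t,v\ra|\to0$ in probability. The paths of $X$ have compact range, $V_1$ is dense in $H_1$, and $\sup_t|X^\e_t|$ is bounded in probability. Therefore
$$\sup_t|\la X^\e_t-X_t,X_t\ra|\to0\quad\text{in probability}.$$
Next apply \eqref{en}, with $s$ the last point before $t$ of a fine finite grid of times satisfying \eqref{good}. Tightness of $M^\e$ and continuity of $X$ give
$$\sup_t\big(|X^\e_t|^2-|X_t|^2\big)_+\to0\quad\text{in probability}.$$
Since $|X^\e-X|^2=|X^\e|^2-|X|^2-2\la X^\e-X,X\ra$, we conclude that $\sup_t|X^\e_t-X_t|\to0$ in probability. By Lemma \ref{apr}, all its moments tend to $0$. The law of $(X,\W)$ does not depend on the subsequence, by (i). This proves (ii).

\medskip\noindent\textbf{Step 6. Strong convergence.}
We return to the original space and write $\bar X=\mathcal X(\W)$. Assume \eqref{var}. On an extension, let $\W',\W''$ be independent copies of $(\W^j)_{j\ge1}$, independent of $W^1$. Both $\mathcal X(W^1,\W')$ and $\mathcal X(W^1,\W'')$ solve \eqref{av} driven by $(W^1,\W')$. They therefore coincide, and so equal a function $\mathcal X_0(W^1)$ of $W^1$ alone.

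By (ii), for every continuous map $\mathcal X_1$ into $C([0,T];H_1)$,
$$\E\big[1\wedge\|X^\e-\mathcal X_1(W^1)\|_\infty\big]\to\E\big[1\wedge\|\mathcal X_0(W^1)-\mathcal X_1(W^1)\|_\infty\big].$$
Continuous maps approximate $\mathcal X_0$ in probability. Hence $X^\e\to\mathcal X_0(W^1)$ in probability, and in all moments by Lemma \ref{apr}.

Conversely, suppose $X^\e\to\tilde X$ in probability. Taking weak limits of $A^\e$ and $G^\e_1$ on the original space gives $d\tilde X=\tilde a\,dt+\tilde g\,dW^1$. Let $W^1_k$ be the coordinates of $W^1$. For $v\in V_1$ and $N=\la\tilde X,v\ra$ we then have
$$\frac{d[N]}{dt}=\sum_k\Big(\frac{d[N,W^1_k]}{dt}\Big)^2 .$$
This is a property of the law of $(\tilde X,W^1)$, which by (ii) is the law of $(\bar X,\W^0)$. For the latter pair it says that $\sum_{j\ge0}|\bar G_j(\bar X)^*v|^2=|\bar G_0(\bar X)^*v|^2$. Letting $v$ range over $\mathcal D$ gives \eqref{var}. \qed

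\subsection{Proof of Theorem \ref{rate}(i)}
Fix $\e$, and put $\delta=\e^{2/3}$ and $n=\delta/\e=\e^{-1/3}$.

Under L, \eqref{coer} holds for all $x\in H_1$, with $K(x)=C(1+|x|^2)$ and with $\|x\|^\alpha$ replaced by $|x|^2$ in $\Phi$. It\^o's formula and Lemma \ref{apr} then give $\sup_{\e',t}\E|Y^{\e'}_t|^2\le C$. For $u\in H_1$, let $Y^u$ solve \eqref{frozen} with $x=u$ and $Y^u_0=0$. The same estimate gives
\begin{equation}\label{Fn}
\frac1n\int_0^n\E|F(u,Y^u_s)|^2ds\le C(1+|u|^2).
\end{equation}
Put $F_n(u)=\frac1n\int_0^n\E F(u,Y^u_s)\,ds$.

Fix $l\in\mathbb N$ and let $Z=X^\e-X^{\e/l}$. No constant below depends on $l$. Choose an adapted process $u_t$ with countably many values, constant on each $[k\delta,(k+1)\delta)$, and within distance $\delta$ of $\frac12(X^\e_{t(\delta)}+X^{\e/l}_{t(\delta)})$. By Lemma \ref{inc},
\begin{equation}\label{mid}
X^\e-u=\tfrac12Z+\xi,\qquad X^{\e/l}-u=-\tfrac12Z+\xi,\qquad\E\int_0^T|\xi_t|^2dt\le C\delta .
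\end{equation}

\noindent\textbf{Step 1.} Let $\e'\in\{\e,\e/l\}$ and $(X,Y)=(X^{\e'},Y^{\e'})$. We claim that, for all $t\le T$,
\begin{equation}\label{one}
2\int_0^t\la F(X,Y)-F_n(u),X-u\ra ds\le C\int_0^t|X-u|^2ds+M_t+\Xi .
\end{equation}
Here and below, $M$ denotes a continuous local martingale starting at $0$, and $\Xi\ge0$ a variable with $\E\Xi\le C\e^{1/3}$.

Divide time into cells $J=[s_J,s_J+n\e')$ with $s_J<T$. On each cell $u$ is constant. On $J$, let $\hat Y$ solve the fast equation with parameter $\e'$, slow variable $u$ and $\hat Y_{s_J}=0$. By L,
$$2\la F(X,Y)-F(u,\hat Y),X-u\ra\le C|X-u|^2-D_2 .$$
It\^o's formula on each cell gives $-\int_0^tD_2\,ds\le\e'\sum_J|Y_{s_J}|^2+M_t$. The first term has expectation at most $C(T/n+\e')\le C\e^{1/3}$.

It remains to bound $\sup_t|\int_0^t\la f,X-u\ra ds|$, where $f=F(u,\hat Y)-F_n(u)$. By scaling and \eqref{Fn},
$$\E\Big[\int_Jf\,ds\,\Big|\,\mathscr F_{s_J}\Big]=0,\qquad\E\sum_J\int_J|f|^2ds\le C .$$
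By Lemma \ref{inc}, replacing $X_s$ by $X_{s(\delta)}$ costs $C\sqrt\delta$ in expectation. The integrals over the cells then become martingale differences. By Davis's inequality, the expected supremum, including the last incomplete cell, is at most
$$C\,\E\Big[\sup_{s\le T}|X_{s(\delta)}-u_s|\Big(\delta\sum_J\int_J|f|^2ds\Big)^{1/2}\Big]\le C\sqrt\delta=C\e^{1/3}.$$
This proves \eqref{one}.

\medskip\noindent\textbf{Step 2.} Add \eqref{one} for the two values of $\e'$. By \eqref{mid}, the integrands on the left sum to
$$\la F^\e-F^{\e/l},Z\ra+2\la F^\e+F^{\e/l}-2F_n(u),\xi\ra .$$
The second term is $O(\sqrt\delta)$ in $L^1([0,T]\times\Omega)$. It\^o's formula and L now give
$$|Z_t|^2\le\int_0^t|Z_s|^2dR_s+M_t+\Xi,\qquad R_t=\int_0^t\big(\rho_0(X^\e_s)+C\big)ds .$$
The product rule applied to $e^{-R_t}(\int_0^t|Z|^2dR+M_t)$ yields $e^{-R_t}|Z_t|^2\le\Xi+\int_0^te^{-R}dM$. Localize and take expectations. Then let $l\to\infty$, using Theorem \ref{main}(iii) and Fatou's lemma. For every stopping time $\tau\le T$ we obtain
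$$\E\big[e^{-R_\tau}|X^\e_\tau-\bar X_\tau|^2\big]\le C\e^{1/3}.$$
Choosing hitting times gives $\PP\big(\sup_te^{-R_t}|X^\e_t-\bar X_t|^2\ge\lambda\e^{1/3}\big)\le C/\lambda$ for $\lambda>0$. By Lemma \ref{apr}, $\E R_T\le C$, and $R_T$ is a constant when $\rho_0$ is. All assertions of (i) follow. \qed

\section{Application to examples}\label{s4}

Let $\Lambda\subset\R^d$ be a bounded smooth domain. In this section $G_1$ is Lipschitz on $H_1\times H_2$, with $|G_1(x,y)|\le C(1+|x|)$. The standard properties of the operators used below are in \cite[Sections 4.1 and 5.1]{LR}.

\subsection{Stochastic $p$-Laplace equation with a fast diffusivity}
Let $p\ge2$, $V_1=H_0^{1,p}(\Lambda)$ and $H_1=L^2(\Lambda)$. Consider
$$dX^\e_t=\operatorname{div}\big(k(Y^\e_t)|\nabla X^\e_t|^{p-2}\nabla X^\e_t\big)dt+G_1(X^\e_t,Y^\e_t)\,dW^1_t,$$
where $k:H_2\to L^\infty(\Lambda)$ is Lipschitz and $0<c\le k\le C$. Let the fast equation be any one allowed in \cite{LRSX}, such as a dissipative stochastic heat equation. Then \eqref{old} holds, and H1, H3 and H4 follow with $\alpha=p$.

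With $z=x-x'$, the usual monotonicity inequality for the $p$-Laplacian gives
\begin{align*}
\la A(x,y)-A(x',y'),z\ra&\le-c\int_\Lambda|\nabla x'|^{p-2}|\nabla z|^2+C|y-y'|\int_\Lambda|\nabla x'|^{p-1}|\nabla z|\\
&\le C\|x'\|^p|y-y'|^2 .
\end{align*}
By \eqref{old}, H2 holds with $m(x')=C(1+\|x'\|^p)$. This is the reason for allowing a variable weight. Theorem \ref{main} applies. The limit has diffusivity $\int k\,d\mu^x$ and covariance $\int G_1G_1^*(x,y)\mu^x(dy)$, where $\I(x)=\{\mu^x\}$.

\subsection{Stochastic porous medium equation with pointwise coupling}
We first describe a general class. Let $E$ be a Euclidean space and $V_2=H_2=L^2(\Lambda;E)$, and let $\mathcal L:V_1\to H_2$ be bounded and linear. On $E$ put
$$\varphi(y)=(|y|-1)_+\,y/|y|,\qquad \varphi(0)=0 .$$
Let $\sigma:E\to E$ be bounded and $1$-Lipschitz with $\sigma(0)=0$, and let $W^2$ be a real Brownian motion. Consider
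\begin{equation}\label{skew}
\left\{\begin{aligned}
dX^\e_t&=\big(A_1(X^\e_t)-\mathcal L^*Y^\e_t\big)dt+G_1(X^\e_t)\,dW^1_t,\\
dY^\e_t&=\e^{-1}\big(\mathcal LX^\e_t-\varphi(Y^\e_t)\big)dt+\e^{-1/2}\sigma(\varphi(Y^\e_t))\,dW^2_t .
\end{aligned}\right.
\end{equation}
Here $A_1$ is any slow operator allowed in \cite{LRSX} with $\alpha\ge2$.

The terms containing $\mathcal L$ cancel in $D_1+D_2$ and in H3. Since $\varphi$ is the identity minus the projection onto the unit ball,
$$|\varphi(y)-\varphi(y')|^2\le\la\varphi(y)-\varphi(y'),y-y'\ra,\qquad 2\la\varphi(y),y\ra\ge|y|^2-1\qquad\text{on }E.$$
So H1--H4 hold with $m=1$ and $\kappa=2$, and $X^\e$ converges in all moments by Theorem \ref{main}(iii). If $\mathcal Lx=0$ on a set of positive measure, then any values $|y|\le1$ on that set stay fixed under the frozen dynamics. In that case $\I(x)$ is uncountable.

For $\sigma=0$ the limit is explicit. Let $\Sgn$ be the subdifferential of the norm of $E$. Pointwise, the frozen equation is the gradient flow of a coercive convex function. Every orbit therefore converges to the set of equilibria $\{y:y\in\mathcal Lx+\Sgn(\mathcal Lx)\text{ a.e.}\}$, and $\I(x)$ consists of the probability measures on this closed convex set. Hence
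$$\bar A(x)=A_1(x)-\mathcal L^*\big(\mathcal Lx+\Sgn(\mathcal Lx)\big).$$

Now take $V_1=L^p(\Lambda)$ with $p\ge2$, $H_1=H^{-1}(\Lambda)$, $E=\R$ and $\mathcal Lx=x$, with $A_1(x)=\Delta(|x|^{p-2}x)$. The slow drift is $\Delta(|x|^{p-2}x+y)$. For $\sigma=0$ the limit is
$$d\bar X_t\in\Delta\big(|\bar X_t|^{p-2}\bar X_t+\bar X_t+\Sgn\bar X_t\big)dt+G_1(\bar X_t)\,dW^1_t .$$
Inclusions of this type are studied as models of self-organized criticality \cite{BDR}.

\subsection{Stochastic 2D Navier--Stokes equation with a fast viscoplastic stress}
Let $d=2$, let $V_1\subset H_1$ be the usual spaces of divergence-free fields, and let $P_H$ be the Leray projection. In \eqref{skew}, let $E$ be the space of symmetric matrices and put
$$A_1(x)=P_H\big(\Delta x-(x\cdot\nabla)x\big),\qquad\mathcal Lx=\tfrac12(\nabla x+\nabla x^{\mathsf T}).$$
Then $-\mathcal L^*y=P_H\operatorname{div}y$. So $Y^\e$ is an extra stress driven by the strain rate, with relaxation time $\e$ and yield threshold $1$. The velocity converges in all moments in $C([0,T];H_1)$ for every $\sigma$ as above. For $\sigma=0$ the limit is the stochastic Bingham fluid
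$$d\bar X_t\in\Big(A_1(\bar X_t)+P_H\operatorname{div}\big(\mathcal L\bar X_t+\Sgn(\mathcal L\bar X_t)\big)\Big)dt+G_1(\bar X_t)\,dW^1_t .$$

\section{Appendix}

\subsection{Proof of Theorem \ref{rate}(ii)}
The example is based on dither (cf.\ \cite{ZS}). A small rapid vibration unlocks the dry friction of the limit equation, while for $\e>0$ the fast variable absorbs it.

Let $\delta\in(0,1)$, $b=\delta^{1/4}$ and $\e=L\delta^{3/2}<1$ with $L\ge1$. Let $\varphi$ be as above with $E=\R$, and let $W$ be a real Brownian motion. With zero initial data and $s=bz+\eta$, consider the scalar equations
\begin{equation}\label{block}
dz=b(\tfrac12-Y)\,dt,\qquad d\eta=-(\eta/\delta+Y)\,dt+dW,\qquad\e\,dY=(s-\varphi(Y))\,dt .
\end{equation}
The averaged solution $(\bar z,\bar\eta)$ satisfies the first two equations with $Y$ replaced by some $\bar Y\in\bar s+\Sgn\bar s$. We work on $[0,1\wedge T]$, and $C$ does not depend on $\delta$ or $L$.

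\medskip\noindent\textbf{Step 1. The averaged solution moves.}
The drift of $\bar z^2+\bar\eta^2$ is at most $b\bar z+1$. Hence $\E\bar Y_t^2\le C$ for a.e.\ $t$. Put $O_t=\int_0^te^{-(t-r)/\delta}dW_r$. Then
$$\bar s_t=O_t+e_t,\qquad e_t=b\bar z_t-\int_0^te^{-(t-r)/\delta}\bar Y_r\,dr,\qquad\|e_t\|_{L^2(\Omega)}\le C\sqrt\delta\,(t+\sqrt\delta).$$
For $t\ge\delta$, $O_t$ is a centered Gaussian variable of variance at least $\delta/4$. On $\{|O_t|>|e_t|\}$ we have $\bar Y_t-\bar s_t=\operatorname{sgn}O_t$. So for a.e.\ $t\ge\delta$ and every $\lambda>0$,
$$\E\bar Y_t\le\E|e_t|+2\,\PP(|O_t|\le|e_t|)\le C\sqrt\delta+C\lambda+C\lambda^{-2}(t+\sqrt\delta)^2 .$$
Choose $\lambda$ small, and then $t_0\le1\wedge T$ small. For all small $\delta$ we get $\E\bar Y_t\le\frac14$ a.e.\ on $[\delta,t_0]$, and therefore
$$\E\bar z_{t_0}\ge bt_0/8 .$$

\noindent\textbf{Step 2. The solution of \eqref{block} moves less.}
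The drift of $z^2+\eta^2+\e Y^2$ is $bz-2\eta^2/\delta-2Y\varphi(Y)+1$. Hence $\E\int(\eta^2/\delta+Y^2)dt\le C$. It follows that $\E z_t^2\le Cb^2$ and $\E\int s^2dt\le C\delta$. Since $\frac\e2\frac d{dt}\varphi(Y)^2=\varphi(Y)(s-\varphi(Y))$, also $\E\int\varphi(Y)^2dt\le C\delta$.

Put $\xi=\delta\eta/\e$ and $v=Y-\frac12+\xi$. Then $\E\int\xi^2dt\le C/L^2$, and
$$dz=b(\xi-v)\,dt,\qquad\e\,dv=(bz-\varphi(Y)-\delta Y)\,dt+\delta\,dW .$$
Since $(Y-\frac12)\varphi(Y)\ge0$, the drift of $z^2+\e v^2$ is at most
$$2b|z\xi|+2|\xi\varphi(Y)|+2\delta|vY|+\delta^2/\e .$$
Using $b^2=\sqrt\delta$, we obtain $\E z_{t_0}^2\le Cb^2/L+C\delta+\e/4$. Fix $L$ large. For all small $\delta$, the right side is at most $(bt_0/16)^2$. With Step 1,
\begin{equation}\label{low}
\E|z_{t_0}-\bar z_{t_0}|\ge bt_0/16=c\,\e^{1/6}.
\end{equation}

\noindent\textbf{Step 3. A single system.}
Choose small $\e_n\downarrow0$ with $r(\e_n)\le4^{-n}\e_n^{1/6}$. Put $\delta_n=(\e_n/L)^{2/3}$, $b_n=\delta_n^{1/4}$ and $c_n=2^{-n}$. Let $H_1=\ell^2\times\ell^2$ with elements $x=(z_n,\eta_n)_n$, let $V_1$ have the norm $\|x\|^2=\sum_n(z_n^2+\eta_n^2/\delta_n)$, and let $V_2=H_2=U_1=\ell^2$. Define $G_2=0$ and
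\begin{gather*}
A_0(x)=(0,-\eta_n/\delta_n)_n,\qquad F(x,y)=\big(b_n(c_n/2-y_n),-y_n\big)_n,\qquad G_1h=(0,c_nh_n)_n,\\
B(x,y)=\big(b_nz_n+\eta_n-c_n\varphi(y_n/c_n)\big)_n .
\end{gather*}
The coupling terms cancel, and $2c_n\varphi(y_n/c_n)y_n\ge y_n^2-c_n^2$. So H1--H4 and L hold with $\alpha=\kappa=2$ and $\rho_0=0$. Take zero initial data. For $\e=\e_n$, the $n$-th block divided by $c_n$ is \eqref{block}, and the same is true of the averaged equations. By \eqref{low},
$$\E|X^{\e_n}_{t_0}-\bar X_{t_0}|\ge c\,2^{-n}\e_n^{1/6}\ge c\,2^nr(\e_n),$$
which gives (ii). \qed

\subsection{Proof of Proposition \ref{fail}}
Let $V_1=H_0^{1,2}(0,\pi)$, $H_1=L^2(0,\pi)$ and $V_2=H_2=L^2(0,\pi)^2$. Write $\partial$ for the spatial derivative, and let $\Pi(v)=v/\max(1,|v|)$ be the projection onto the unit ball of $L^2(0,\pi)$. Consider
$$\dot X=\partial\big(\partial X+27\,\Pi(Y_2)\big),\qquad\e\dot Y_1=\partial X-Y_1,\qquad\e\dot Y_2=Y_1-Y_2 .$$
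The Lipschitz property, separate strong monotonicity, H1 and H4 are immediate. Condition H3 holds because $\Pi$ is bounded and the form $a^2+b^2+c^2-ab-bc$ is positive definite. For fixed $\e$ the system is monotone on the product up to a multiple of the identity, hence well posed. Lemma \ref{apr}, which does not use H2, gives $|X|^2+\e|Y|^2\le C$.

The only invariant measure of the frozen equation is the point mass at $(\partial x,\partial x)$. So $\bar A(x)=\partial(\partial x+27\,\Pi(\partial x))$, which is strongly monotone. Let $e_k=\sqrt{2/\pi}\sin k\xi$, and take $x_0=\sum_{k\ge1}e^{-k}e_k$ and $y_0=0$. Since $|\partial x_0|<1$, the averaged solution is $\bar X_t=e^{28t\partial^2}x_0$.

Write $X=\sum x_ke_k$, $Y_i=\sum y_{i,k}\partial e_k$ and $Q(t)=27/\max(1,|Y_2(t)|)\in(0,27]$. Then
$$\dot x_k=-k^2(x_k+Qy_{2,k}),\qquad\e\dot y_{1,k}=x_k-y_{1,k},\qquad\e\dot y_{2,k}=y_{1,k}-y_{2,k}.$$
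Take $\e=k^{-2}$. The vector $v=(x_k,y_{1,k},y_{2,k})$ satisfies $|v|\le C$ and solves the cyclic feedback system
$$\e\dot v_1=-v_1-Qv_3,\qquad\e\dot v_2=v_1-v_2,\qquad\e\dot v_3=v_2-v_3,\qquad v(0)=(e^{-k},0,0).$$
Let $\nu=3e^{i\pi/3}$ and $P=v_1+\nu v_2+\nu^2v_3$. Since $\nu^3=-27$,
$$\e\dot P=(\nu-1)P+(27-Q)v_3,\qquad\operatorname{Re}(\nu-1)=\tfrac12 .$$

The real kernel of $P$ is spanned by $(9,-3,1)$, which lies in the open orthant $\mathcal O=\{v_1>0,\ v_2<0,\ v_3>0\}$. In $\pm\mathcal O$, all three $|v_i|$ increase backward in time. Since $v(0)\notin\pm\mathcal O$, the solution never enters these orthants. On the complementary closed cone we have $|v|\le C_0|P|$. As $v$ never vanishes,
$$\e\frac d{dt}\log|P|\ge\frac12-C_0(27-Q).$$
Now $|P|\le C$ and $\e\log|P(0)|=-1/k$. Therefore
\begin{equation}\label{gain}
\liminf_{k\to\infty}\int_0^t(27-Q)\,ds\ge\frac t{2C_0}.
\end{equation}

Finally consider the first mode along $\e=k^{-2}$. The functions $y_{1,1},y_{2,1}$ are bounded by $\sup|x_1|$, so $x_1$ is uniformly Lipschitz. Hence $y_{2,1}-x_1\to0$ in $L^1(0,T)$, and
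$$x_1(t)=x_1(0)\exp\Big(-\int_0^t(1+Q)\,ds\Big)+o(1).$$
By \eqref{gain}, for every $t\in(0,T]$,
$$\liminf_{k\to\infty}\la X^{\e}_t,e_1\ra\ge e^{t/(2C_0)}\la\bar X_t,e_1\ra>\la\bar X_t,e_1\ra .$$
So $X^\e_t$ does not converge weakly to $\bar X_t$. \qed

\begin{thebibliography}{99}

\bibitem{AV} Z. Artstein, A. Vigodner, \emph{Singularly perturbed ordinary differential equations with dynamic limits}, Proc. Roy. Soc. Edinburgh Sect. A 126 (1996) 541--569.

\bibitem{BDR} V. Barbu, G. Da Prato, M. R\"ockner, \emph{Stochastic porous media equations and self-organized criticality}, Comm. Math. Phys. 285 (2009) 901--923.

\bibitem{BMW} A. Bourgeat, A. Mikeli\'c, S. Wright, \emph{Stochastic two-scale convergence in the mean and applications}, J. Reine Angew. Math. 456 (1994) 19--51.

\bibitem{B} C.-E. Br\'ehier, \emph{Strong and weak orders in averaging for SPDEs}, Stochastic Process. Appl. 122 (2012) 2553--2593.

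\bibitem{C} S. Cerrai, \emph{A Khasminskii type averaging principle for stochastic reaction-diffusion equations}, Ann. Appl. Probab. 19 (2009) 899--948.

\bibitem{CF} S. Cerrai, M. Freidlin, \emph{Averaging principle for a class of stochastic reaction-diffusion equations}, Probab. Theory Related Fields 144 (2009) 137--177.

\bibitem{CLL} G.-Q. Chen, C.D. Levermore, T.-P. Liu, \emph{Hyperbolic conservation laws with stiff relaxation terms and entropy}, Comm. Pure Appl. Math. 47 (1994) 787--830.

\bibitem{ChL} M. Cheng, Z. Liu, \emph{The second Bogolyubov theorem and global averaging principle for SPDEs with monotone coefficients}, arXiv:2109.00371.

\bibitem{dF} F. de Feo, \emph{The order of convergence in the averaging principle for slow-fast systems of stochastic evolution equations in Hilbert spaces}, arXiv:2203.17071.

\bibitem{ELV} W. E, D. Liu, E. Vanden-Eijnden, \emph{Analysis of multiscale methods for stochastic differential equations}, Comm. Pure Appl. Math. 58 (2005) 1544--1585.

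\bibitem{EK} S.N. Ethier, T.G. Kurtz, \emph{Markov Processes: Characterization and Convergence}, Wiley, 1986.

\bibitem{Ev} L.C. Evans, \emph{The perturbed test function method for viscosity solutions of nonlinear PDE}, Proc. Roy. Soc. Edinburgh Sect. A 111 (1989) 359--375.

\bibitem{GOPS} B.D. Goddard, M. Ottobre, K.J. Painter, I. Souttar, \emph{On the study of slow-fast dynamics, when the fast process has multiple invariant measures}, arXiv:2305.04632.

\bibitem{GS} I. Gy\"ongy, D. \v Si\v ska, \emph{It\^o formula for processes taking values in intersection of finitely many Banach spaces}, Stoch. Partial Differ. Equ. Anal. Comput. 5 (2017) 428--455.

\bibitem{HLL} W. Hong, S. Li, W. Liu, \emph{Strong convergence rates in averaging principle for slow-fast McKean-Vlasov SPDEs}, J. Differential Equations 316 (2022) 94--135; arXiv:2107.14401.

\bibitem{Ka} O. Kallenberg, \emph{Foundations of Modern Probability}, 2nd ed., Springer, 2002.

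\bibitem{Kh} R.Z. Khasminskii, \emph{On the principle of averaging the It\^o's stochastic differential equations}, Kybernetika 4 (1968) 260--279.

\bibitem{Ku} T.G. Kurtz, \emph{Averaging for martingale problems and stochastic approximation}, in: Applied Stochastic Analysis, Lect. Notes Control Inf. Sci. 177, Springer, 1992, 186--209.

\bibitem{LR} W. Liu, M. R\"ockner, \emph{Stochastic Partial Differential Equations: An Introduction}, Universitext, Springer, 2015.

\bibitem{LRSX} W. Liu, M. R\"ockner, X. Sun, Y. Xie, \emph{Strong averaging principle for slow-fast stochastic partial differential equations with locally monotone coefficients}, arXiv:1907.03260.

\bibitem{N} Neelima, \emph{On well-posedness of stochastic anisotropic $p$-Laplace equation driven by L\'evy noise}, arXiv:1811.07855.

\bibitem{RXY} M. R\"ockner, L. Xie, L. Yang, \emph{Asymptotic behavior of multiscale stochastic partial differential equations}, arXiv:2010.14897.

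\bibitem{W} J.C. Willems, \emph{Dissipative dynamical systems. I. General theory}, Arch. Rational Mech. Anal. 45 (1972) 321--351.

\bibitem{ZS} G. Zames, N.A. Shneydor, \emph{Dither in nonlinear systems}, IEEE Trans. Automat. Control 21 (1976) 660--667.

\end{thebibliography}
\end{document}
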